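\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ex}{{\textstyle\bigwedge\nolimits}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Cone}{Cone}

\title[The BGS conjecture for cones of Koszul factorizations]{The Buchweitz--Greuel--Schreyer Conjecture for Cones of Koszul Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

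\begin{document}
\begin{abstract}
We prove exponential lower bounds for the cone of an arbitrary morphism between direct sums of Koszul matrix factorizations over a regular local ring. If the Koszul factorizations have even length, the cone satisfies the rank conjecture of Buchweitz, Greuel and Schreyer. For arbitrary lengths, it satisfies the conjectured bound on size when the singular locus has even codimension in the ambient space, and half of that bound otherwise. The results hold in every characteristic.
\end{abstract}

\maketitle

Let $(S,\m)$ be a regular local ring, let $0\neq f\in\m^2$, and put $R=S/(f)$. An object of the singularity category of $R$ is represented by a reduced matrix factorization $E$ of $f$. Equivalently, it is represented by a maximal Cohen--Macaulay $R$-module $M(E)$ without free summands \cite{eisenbud}, \cite{orlov}. Let $c$ be the codimension in $\operatorname{Spec}S$ of the singular locus of $R$, and assume $c\geq3$. Buchweitz, Greuel and Schreyer \cite[Conjecture A]{bgs} conjectured that every nonzero object satisfies
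\begin{equation}\tag{R}\label{R}
\rank M(E)\geq 2^{\lceil c/2\rceil-2}.
\end{equation}
Applied to $E$ and to its shift, this would bound the size of the two matrices:
\begin{equation}\tag{S}\label{S}
\size E\geq 2^{\lceil c/2\rceil-1}.
\end{equation}

The model for these bounds is the Koszul factorization attached to an expression $f=a_1b_1+\dots+a_lb_l$ with $a_i,b_i\in\m$. We call $l$ its length. Its size is $2^{l-1}$, and Krull's height theorem gives $2l\geq c$. The difficulty is that size can drop sharply when one takes a cone, because the invertible entries of the morphism cancel.

We control this cancellation for one cone. Let $X$ and $Y$ be finite direct sums of Koszul factorizations of $f$, possibly attached to many different expressions for $f$. Let $C$ be the cone of any morphism $X\to Y$, and suppose that $C$ is not contractible. Theorem \ref{main} says the following.
\begin{enumerate}
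\item If all the lengths are even, then $C$ satisfies \eqref{R} and \eqref{S}.
\item If all the lengths are odd, then $C$ satisfies \eqref{S}.
\item In every case $\size C\geq 2^{\lfloor c/2\rfloor-1}$, which is \eqref{S} when $c$ is even.
\end{enumerate}
There is no assumption of homogeneity or genericity, and the singularity need not be isolated. Mixed characteristic is allowed. Theorem \ref{selfdual} gives a version of (3) in which only one summand is Koszul and the others are arbitrary self-dual factorizations.

This falls short of the full conjecture, which we do not prove. For an isolated singularity, every object is a direct summand of an iterated cone of Koszul factorizations (see \cite{dyckerhoff}). Our argument treats a single cone and does not pass to direct summands.

One motivation is Isik's theorem \cite{isik}. It identifies the derived category of the zero scheme of a regular section $s$ with the graded singularity category of a hypersurface, given locally by $\sum p_is_i=0$. That equation comes with a Koszul factorization, and it is natural to ask whether objects built from such factorizations can be much smaller than they are. A second motivation is the work of Iyengar and Walker \cite{iw}. Their counterexamples to the analogous rank conjecture for finite free complexes are cones of a single morphism between two Koszul complexes. Our theorem shows that a cone between two copies of a Koszul factorization can never violate \eqref{S}. It also shows that their complexes are within a factor of four of the smallest cones of this kind (Remark \ref{iwremark}).

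Here is some earlier work on the conjecture. It holds for quadrics and simple singularities by Kn\"orrer's theorem \cite{knorrer}. The homogeneous cases of low rank were treated by Tripathi \cite{tripathi} and by Ravindra and Tripathi \cite{rt}. Erman \cite{erman} proved it for generic forms of given degree and strength in sufficiently many variables, and his paper gives further references. These results restrict $f$ or the rank, whereas we restrict the way in which the factorization is built. For finite free complexes, lower bounds were obtained from the tensor square by Walker \cite{walker} and, in characteristic two, by VandeBogert \cite{vandebogert}. Our method is different. It is a linear version of the antichain arguments of Sperner theory, and the invariant that it uses is close to the Dilworth number of an Artinian ring \cite{watanabe}. The facts about spinors and idempotents that we need are classical \cite{chevalley}, \cite{green}.

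\subsection*{Summary}
In section 1 we express the size and rank of a cone through the kernel and cokernel of the morphism modulo $\m$. We also record that Koszul factorizations are self-dual, and that their endomorphisms act modulo $\m$ through a small Clifford algebra.

Section 2 contains the main idea. Regard the closed fibre of $X\oplus Y$ as a module over the endomorphisms of $X\oplus Y$. In any submodule, the dimension of the $X$-part exceeds that of the $Y$-part by at most the dimension of the kernel. Self-duality gives an inequality in the opposite direction. Hence a small cone forces every subquotient to be nearly balanced.

In section 3 we show that every composition factor occurs exponentially many times in a single semisimple subquotient. The theorems follow by comparing these two statements.

\section{Matrix Factorizations and Koszul Factorizations}

In this section $(S,\m)$ is a noetherian local ring and $f\in\m$, unless we say otherwise. Fix an algebraic closure $k$ of $S/\m$. A bar denotes the functor $-\otimes_Sk$.

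A \emph{matrix factorization} of $f$ is a finite free $\ZZ/2$-graded module $E=E^0\oplus E^1$ with an odd endomorphism $d$ such that $d^2=f$. It is \emph{reduced} if $\bar d=0$. A morphism is an even map commuting with $d$. The shift $E[1]$ has the opposite grading and differential $-d$. The cone of $\varphi:X\to Y$ is
\[
\Cone(\varphi)=Y\oplus X[1],\qquad d=\begin{pmatrix}d_Y&\varphi\\0&-d_X\end{pmatrix}.
\]

Suppose that $S$ is regular and $f\neq0$. Then $E$ is the direct sum of a reduced factorization $E_{\mathrm{red}}$ and of copies of the contractible factorizations $(1,f)$ and $(f,1)$ \cite{eisenbud}. Here the first entry denotes the map $E^1\to E^0$. We put
\[
\size E=\rank_S E_{\mathrm{red}}^0,\qquad
M(E)=\operatorname{Coker}(E^1_{\mathrm{red}}\to E^0_{\mathrm{red}}).
\]
The size is also the dimension of either cohomology group of $\bar E$. If $f$ is prime, then $\rank_R M(E)$ is the exponent of $f$ in $\det(E^1_{\mathrm{red}}\to E^0_{\mathrm{red}})$. This rank is positive unless $E$ is contractible, and
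\begin{equation}\label{sumofranks}
\size E=\rank M(E)+\rank M(E[1]).
\end{equation}

\begin{definition}
Let $f=\sum_{j=1}^la_jb_j$ with $l\geq1$ and $a_j,b_j\in\m$. Let $\xi_j$ be exterior multiplication by the $j$th basis vector on $K=\ex S^l$, and let $\iota_j$ be the dual contraction. Grade $K$ by the parity of the exterior degree, or by the opposite parity. With the differential
\[
d=\sum_j(a_j\iota_j+b_j\xi_j),
\]
we call $K$ a \emph{Koszul factorization of length $l$}. We write $\mu(K)$ for the minimal number of generators of the ideal $I=(a_1,\dots,a_l,b_1,\dots,b_l)$.
\end{definition}

Koszul factorizations are reduced, and the shift of one is another of the same length. In the setting of the introduction, $f\in\mathfrak p^2$ for every prime $\mathfrak p\supset I$, so $R_{\mathfrak p}$ is not regular. Therefore
\begin{equation}\label{krull}
2l\geq\mu(K)\geq\operatorname{ht}I\geq c.
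\end{equation}

For a morphism $\varphi:X\to Y$ of reduced factorizations and $i\in\ZZ/2$, put
\[
\kappa_i=\dim\operatorname{Ker}(\bar\varphi^i:\bar X^i\to\bar Y^i),\qquad
\lambda_i=\dim\operatorname{Coker}(\bar\varphi^i:\bar X^i\to\bar Y^i).
\]

\begin{lemma}\label{formulas}
Let $S$ be regular, let $f\neq 0$, and let $C=\Cone(\varphi)$. Then
\[
\size C=\kappa_0+\lambda_1=\kappa_1+\lambda_0.
\]
If $f$ is prime and $X$ and $Y$ are direct sums of Koszul factorizations of length at least two, then
\[
2\rank M(C)=\kappa_1+\lambda_1.
\]
\end{lemma}
\begin{proof}
The differential of $\bar C$ is $\bar\varphi$, which gives the first formula.

In a Koszul factorization of length $l\geq2$, separate the first basis vector of $S^l$ from the others. Each of the two components of $d$ then takes the form
\[
\begin{pmatrix}P&a_1\\ b_1&-P'\end{pmatrix},\qquad PP'=f-a_1b_1,
\]
with square blocks of size $2^{l-2}$. Its determinant is $\pm f^{2^{l-2}}$, so the exponent of $f$ is half the size of the matrix. Consequently the exponent of $f$ in $\det(C^1\to C^0)$ is $\frac12(\dim\bar X^1+\dim\bar Y^1)$.

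The number of summands $(f,1)$ in $C$ is the rank of $\bar C^0\to\bar C^1$, which is $\rank\bar\varphi^1$. Removing the contractible summands gives
\[
2\rank M(C)=\dim\bar X^1+\dim\bar Y^1-2\rank\bar\varphi^1=\kappa_1+\lambda_1.\qedhere
\]
\end{proof}

\begin{definition}
A factorization is \emph{self-dual} if it carries a perfect $S$-bilinear form $\beta$ with $\beta(dx,y)=\beta(x,dy)$. The form need not be symmetric or homogeneous.
\end{definition}

Direct sums of self-dual factorizations are self-dual. The form in the next lemma is the usual bilinear form on spinors \cite{chevalley}.

\begin{lemma}\label{form}
A Koszul factorization $K$ of length $l$ is self-dual, for a form which pairs $K^i$ with $K^{i+l}$.
\end{lemma}
\begin{proof}
Let $x\mapsto x^t$ be the anti-automorphism of $\ex S^l$ which is the identity on $S^l$. Let $\beta(x,y)$ be the coefficient of the top exterior monomial in $x^t\wedge y$. This form is perfect and has the stated parity. Each $\xi_j$ is clearly self-adjoint.

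To treat $\iota_j$, take $x$ of degree $p$ and $y$ of degree $l+1-p$. Then $x^t\wedge y=0$, and $\iota_j(x^t)=(-1)^{p-1}(\iota_jx)^t$. Applying $\iota_j$ to $x^t\wedge y$ gives $(\iota_jx)^t\wedge y=x^t\wedge\iota_jy$. Thus $\iota_j$ is self-adjoint, and so is $d$.
\end{proof}

For a factorization $E$, the $S$-linear endomorphisms $x$ with $xd=dx$ form a graded subalgebra of $\End_S(E)$. Note that there is no sign in this condition, even when $x$ is odd. Let
\[
\cA(E)\subset\End_k(\bar E)
\]
be the $k$-span of their reductions. Let $\Gamma$ be the operator $(-1)^i$ on $E^i$. An odd map $x$ commutes with $d$ if and only if $\Gamma x$ anticommutes with $d$.

For a Koszul factorization $K$, let $V\subset\End_S(K)$ be the free module spanned by the $\xi_j$ and $\iota_j$. It carries the hyperbolic quadratic form $v\mapsto v^2$, and $\End_S(K)$ is its Clifford algebra $\Cl(V)$. The following lemma uses the familiar description of the endomorphism complex of $K$ as a Koszul complex; compare \cite{dyckerhoff}.

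\begin{lemma}\label{endomorphisms}
There is a subspace $N\subset\bar V$ of codimension $\mu(K)$ such that
\[
\cA(K)=\Cl^0(N)\oplus\Gamma\Cl^1(N).
\]
\end{lemma}
\begin{proof}
Put $\mu=\mu(K)$. The linear map $V\to S$, $v\mapsto dv+vd$, has image $I$. Since $S$ is local, $V$ has a basis $v_1,\dots,v_{2l}$ whose images $g_j$ have the following properties: $g_1,\dots,g_\mu$ minimally generate $I$, and $g_j=0$ for $j>\mu$. Let $N$ be the span of the $\bar v_j$ with $j>\mu$.

The ordered monomials $v_T$, for $T\subset\{1,\dots,2l\}$, form a basis of $\Cl(V)$. Their graded commutators with $d$ are
\[
[d,v_T]=\sum_{j\in T}\pm g_jv_{T\setminus\{j\}}.
\]
Suppose that $x=\sum x_Tv_T$ satisfies $[d,x]=0$. Then for every subset $T'$ we have
\[
\sum_{j\leq\mu,\ j\notin T'}\pm g_jx_{T'\cup\{j\}}=0.
\]
By minimality of the generators, $x_T\in\m$ whenever $T$ meets $\{1,\dots,\mu\}$. Hence $\bar x\in\Cl(N)$. Conversely, $[d,v_T]=0$ when $T$ does not meet $\{1,\dots,\mu\}$. Multiplying the odd elements by $\Gamma$ gives the statement.
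\end{proof}

\section{Duality and Subquotients}

This section is linear algebra. Let $\cA$ be a finite-dimensional $\ZZ/2$-graded $k$-algebra. Modules are finite-dimensional and graded. Submodules, simple modules and composition factors are understood in the graded sense. We write $P[1]$ for $P$ with the opposite grading and the same action. Ungraded algebras and modules are included by placing them in degree zero.

The first lemma is a consequence of the standard relation between modules over $\cA$ and over a corner of $\cA$; see \cite[\S6.2]{green}.

\begin{lemma}\label{corner}
Let $e\in\cA$ be an even idempotent.
\begin{enumerate}
\item If $P$ is simple and $eP\neq0$, then $eP$ is a simple $e\cA e$-module, and it determines $P$ up to isomorphism.
\item Let $P_1,\dots,P_m$ be simple modules with $eP_j\neq0$, and let $\Phi$ be any module. If $\bigoplus eP_j$ is a subquotient of $e\Phi$, then $\bigoplus P_j$ is a subquotient of $\Phi$.
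\end{enumerate}
\end{lemma}
\begin{proof}
For an $\cA$-module $W$, let $W_0$ be its largest submodule killed by $e$. For an $e\cA e$-module $T$, put
\[
J(T)=(\cA e\otimes_{e\cA e}T)/(\cA e\otimes_{e\cA e}T)_0.
\]
This construction commutes with direct sums. If $W=\cA eW$, then the surjection $\cA e\otimes_{e\cA e}eW\to W$ becomes an isomorphism after multiplication by $e$. Its kernel is therefore killed by $e$, and $W/W_0\cong J(eW)$.

In (1), a nonzero submodule $T\subset eP$ satisfies $\cA T=P$, so $T=e\cA T=eP$. Also $P\cong J(eP)$ by the previous paragraph.

In (2), choose submodules $U'\subset U\subset e\Phi$ with $U/U'\cong\bigoplus eP_j$, and put $W=\cA U/\cA U'$. Then $eW=U/U'$ generates $W$. Hence $W/W_0\cong\bigoplus J(eP_j)\cong\bigoplus P_j$.
\end{proof}

Now fix even idempotents $\pi_X,\pi_Y\in\cA$ and an even element $\varphi\in\pi_Y\cA\pi_X$. For a module $T$, let $\kappa(T)$ and $\lambda(T)$ be the dimensions of the kernel and the cokernel of $\varphi:\pi_XT\to\pi_YT$. Put
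\[
\delta(T)=\dim\pi_XT-\dim\pi_YT=\kappa(T)-\lambda(T).
\]
The function $\delta$ is additive on short exact sequences. The function $\kappa$ cannot increase on passing to a submodule, and $\lambda$ cannot increase on passing to a quotient.

\begin{proposition}\label{duality}
Let $\Phi$ and $\Phi'$ be modules with a perfect pairing $\langle\ ,\ \rangle:\Phi\times\Phi'\to k$, not necessarily homogeneous. Suppose that $\pi_X$ and $\pi_Y$ are self-adjoint, and that some $\psi\in\cA$ satisfies $\langle x,\varphi y\rangle=\langle\psi x,y\rangle$ for all $x$ and $y$. Put $\nu=\kappa(\Phi)+\lambda(\Phi')$.
\begin{enumerate}
\item Every subquotient $T$ of $\Phi$ satisfies $|\delta(T)|\leq\nu$.
\item Suppose that $\varphi:\pi_X\Phi\to\pi_Y\Phi$ is not bijective. Then one of the functions $w=\delta$ and $w=\lambda$ has both of the following properties: $w(P)\neq0$ for some composition factor $P$ of $\Phi$, and $|w(T)|\leq\nu$ for every subquotient $T$ of $\Phi$.
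\end{enumerate}
\end{proposition}
\begin{proof}
Let $U\subset\Phi$ be a submodule. Then $\delta(U)\leq\kappa(U)\leq\kappa(\Phi)$.

Since $U$ is stable under $\psi$, $\pi_X$ and $\pi_Y$, the subspace $U^\perp\subset\Phi'$ is stable under $\varphi$, $\pi_X$ and $\pi_Y$. The quotient $Q=\Phi'/U^\perp$ is dual to $U$, compatibly with the two idempotents. Thus $\dim\pi_XQ=\dim\pi_XU$ and $\dim\pi_YQ=\dim\pi_YU$. The cokernel of $\varphi:\pi_XQ\to\pi_YQ$ has dimension at most $\lambda(\Phi')$, so $-\delta(U)\leq\lambda(\Phi')$. We have shown that
\[
-\lambda(\Phi')\leq\delta(U)\leq\kappa(\Phi).
\]
Subtracting these inequalities for two submodules $U'\subset U$ proves (1).

If $\delta$ is nonzero on some composition factor of $\Phi$, then (2) holds with $w=\delta$. Otherwise $\delta$ vanishes on every subquotient. Since $\varphi$ is not bijective on $\Phi$, it fails to be bijective on some composition factor $P$. As $\delta(P)=0$, this means $\lambda(P)\neq0$. For any subquotient $U/U'$ we have
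\[
\lambda(U/U')\leq\lambda(U)=\kappa(U)\leq\kappa(\Phi)\leq\nu.
\]
So (2) holds with $w=\lambda$.
\end{proof}

Both choices of $w$ are additive on direct sums and satisfy $w(P[1])=w(P)$. Both are also the sum of a contribution from $P^0$ and a contribution from $P^1$, because $\varphi$, $\pi_X$ and $\pi_Y$ are even. It follows that
\begin{equation}\label{even}
w(P)\text{ is even whenever }P\cong P[1].
\end{equation}

\section{The Lower Bound for the Rank and Size of a Cone}

We first find large semisimple subquotients in the fibre of a single Koszul factorization. We will use the elementary inequality
\begin{equation}\label{binomial}
\binom{n}{\lfloor n/2\rfloor}\geq2^{\lfloor n/2\rfloor}\qquad(n\geq0).
\end{equation}

\begin{lemma}\label{spinors}
Let $K$ be a Koszul factorization with $\mu=\mu(K)\geq1$. The identity of $\cA(K)$ is a sum of even idempotents $e$, for each of which the algebra $\cB=e\cA(K)e$ and the module $\Delta=e\bar K$ have the following properties.
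\begin{enumerate}
\item[(a)] The ungraded algebra $\cB^0$ has a unique simple module. Each of $\Delta^0$ and $\Delta^1$ has a subquotient which is a direct sum of at least $2^{\lceil\mu/2\rceil-1}$ copies of it.
\item[(b)] The graded algebra $\cB$ has a unique simple module $T$ up to shift. The module $\Delta$ has a subquotient which is a direct sum of $m$ modules, each isomorphic to $T$ or $T[1]$. Here either $m\geq2^{\lfloor\mu/2\rfloor}$, or else $T\cong T[1]$ and $2m\geq2^{\lfloor\mu/2\rfloor}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the subspace in Lemma \ref{endomorphisms}. Since $k$ is algebraically closed, there is an orthogonal decomposition $N=H\perp N'$, with $H$ hyperbolic and
\[
N'=L\qquad\text{or}\qquad N'=L\perp ku.
\]
Here the quadratic form vanishes on $L$, and $u^2=1$. This holds in characteristic two as well: take for $N'$ the radical of the bilinear form on $N$, on which the quadratic form is the square of a linear form.

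The algebra $\Cl(H)$ is the endomorphism algebra of a graded vector space. Take for $e$ the projections onto the members of a homogeneous basis. They commute with $\Gamma$ and with $H^\perp$, and $e\Cl(H)e=ke$. Therefore
\[
\cB=\bigl(\Cl^0(N')\oplus\Gamma\Cl^1(N')\bigr)e,
\]
and $\Delta$ is a graded spinor module for $H^\perp$.

Put $b=\dim L$. Write $H^\perp=(L\oplus L^*)\perp V''$, where $L^*$ is an isotropic subspace dual to $L$, and put $\dim V''=2a$. Then
\[
\Delta\cong\ex L\otimes\Delta'',\qquad\dim\Delta''=2^a,
\]
with $L$ acting by exterior multiplication. If $a\geq1$, the even and odd parts of $\Delta''$ have equal dimension. The subspaces $F_j=L^j\Delta$ are $\cB$-submodules, and
\[
F_j/F_{j+1}\cong\ex^jL\otimes\Delta''.
\]
The ideal of $\cB$ generated by $\Gamma L$ is nilpotent and kills these quotients. Finally, $\mu=2a+2b-\dim N'$.

\emph{Case $N'=L$.} Here $\mu=2a+b$. The quotient of $\cB$ by the nilpotent ideal is $k$, which gives both uniqueness statements. For $j=\lfloor b/2\rfloor$, the module $F_j/F_{j+1}$ is a direct sum of
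\begin{equation}\label{layer}
2^a\binom b{\lfloor b/2\rfloor}\geq2^{\lfloor\mu/2\rfloor}
\end{equation}
one-dimensional modules. This proves (b).

The radical of $\cB^0$ raises the filtration by at least two. It therefore kills both graded parts of $F_j/F_{j+2}$. If $a\geq1$, take $j=\lfloor b/2\rfloor$. Each graded part then has dimension
\[
2^{a-1}\binom{b+1}{j+1}\geq2^{a-1+\lceil b/2\rceil}=2^{\lceil\mu/2\rceil-1}.
\]
If $a=0$, then $b=\mu\geq1$, and we take $j=\lfloor(b-1)/2\rfloor$. The two graded parts have dimensions $\binom bj$ and $\binom b{j+1}$, in some order. Both are at least $\binom{b-1}j\geq2^j=2^{\lceil\mu/2\rceil-1}$. This proves (a).

\emph{Case $N'=L\perp ku$.} Here $\mu=2a+b-1$. Also $a\geq1$, since $u$ is orthogonal to $L$ but does not lie in $L$. The quotient of $\cB$ by the nilpotent ideal is $k[z]/(z^2+1)$, where $z=\Gamma u$ is odd. This is a graded division algebra with even part $k$. Its only simple graded module is the regular module $T$, and $T\cong T[1]$.

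For $j=\lfloor b/2\rfloor$, the module $F_j/F_{j+1}$ is a direct sum of $m$ copies of $T$, where
\[
m=2^{a-1}\binom bj\geq2^{a-1+\lfloor b/2\rfloor}=2^{\lceil\mu/2\rceil-1}.
\]
Each of its graded parts is a direct sum of $m$ copies of the simple $\cB^0$-module. This proves both (a) and (b).
\end{proof}

We now combine this lemma with duality. The next proposition holds over any noetherian local ring.

\begin{proposition}\label{estimate}
Let $X$ and $Y$ be finite direct sums of Koszul factorizations $K_\alpha$ of $f$, and suppose that $\mu(K_\alpha)\geq\mu\geq1$ for all $\alpha$. Let $\varphi:X\to Y$ be a morphism.
\begin{enumerate}
\item If $\bar\varphi$ is not bijective, then
\[
\kappa_0+\kappa_1+\lambda_0+\lambda_1\geq2^{\lfloor\mu/2\rfloor}.
\]
\item Suppose that all the lengths are congruent to $l$ modulo two. If $\bar\varphi^i$ is not bijective, then
\[
\kappa_i+\lambda_{i+l}\geq2^{\lceil\mu/2\rceil-1}.
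\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $Z=X\oplus Y=\bigoplus K_\alpha$ and $\cA=\cA(Z)$. The projections $\pi_X$, $\pi_Y$ and $\pi_\alpha$ give even idempotents of $\cA$, and $\pi_\alpha\cA\pi_\alpha=\cA(K_\alpha)$. Applying Lemma \ref{spinors} to each $K_\alpha$, we write the identity of $\cA$ as a sum of even idempotents $e$. For each of them, $e\cA e$ and $e\bar Z$ have properties (a) and (b).

Give $Z$ the orthogonal sum $\beta$ of the forms in Lemma \ref{form}. The operators $d$, $\pi_X$ and $\pi_Y$ are self-adjoint. Regard $\varphi$ as an endomorphism of $Z$, and define $\psi$ by $\beta(x,\varphi y)=\beta(\psi x,y)$. Since $\varphi$ commutes with $d$, so does $\psi$. Hence $\bar\psi\in\cA$.

For (1), apply Proposition \ref{duality} with $\Phi=\Phi'=\bar Z$, so that $\nu$ is the sum in the statement. We obtain a function $w$ and a composition factor $P$ with $w(P)\neq0$. Choose one of the idempotents $e$ with $eP\neq0$. By Lemma \ref{corner}(1), $eP$ is the module $T$ of property (b), up to shift. By Lemma \ref{corner}(2), $\bar Z$ has a subquotient which is a direct sum of $m$ modules isomorphic to $P$ or $P[1]$. Thus
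\[
m\,|w(P)|\leq\nu.
\]
This proves the claim if $m\geq2^{\lfloor\mu/2\rfloor}$. In the remaining case, $T\cong T[1]$ and $2m\geq2^{\lfloor\mu/2\rfloor}$. Then $P\cong P[1]$ by Lemma \ref{corner}(1), so $|w(P)|\geq2$ by \eqref{even}, and the claim follows again.

In (2), the form $\beta$ pairs $Z^i$ with $Z^{i+l}$, so $\psi$ is even. We may therefore apply Proposition \ref{duality} to the ungraded algebra $\cA^0$, with $\Phi=\bar Z^i$ and $\Phi'=\bar Z^{i+l}$. Now $\nu=\kappa_i+\lambda_{i+l}$. Choose $w$, $P$ and $e$ as before. Property (a) and Lemma \ref{corner} give a subquotient $P^{\oplus m}$ of $\bar Z^i$ with $m\geq2^{\lceil\mu/2\rceil-1}$. Hence $\nu\geq m|w(P)|\geq m$.
\end{proof}

We return to the notation of the introduction. Thus $S$ is regular, $0\neq f\in\m^2$, and the singular locus of $R=S/(f)$ has codimension $c\geq3$ in $\operatorname{Spec}S$.

\begin{theorem}\label{main}
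Let $C$ be the cone of a morphism between finite direct sums of Koszul factorizations of $f$, and suppose that $C$ is not contractible.
\begin{enumerate}
\item If all the Koszul factorizations have even length, then
\[
\rank M(C)\geq2^{\lceil c/2\rceil-2}\qquad\text{and}\qquad\size C\geq2^{\lceil c/2\rceil-1}.
\]
\item If they all have odd length, then $\size C\geq2^{\lceil c/2\rceil-1}$.
\item For arbitrary lengths, $\size C\geq2^{\lfloor c/2\rfloor-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The local ring $R$ is Cohen--Macaulay and regular in codimension one. It is therefore a normal domain, and $f$ is prime. By \eqref{krull}, all the lengths are at least two, and Proposition \ref{estimate} applies with $\mu=c$. Write $C=\Cone(\varphi)$. Since $C$ is not contractible, $\bar\varphi$ is not bijective.

By Lemma \ref{formulas}, the sum in Proposition \ref{estimate}(1) is $2\size C$. This proves (3).

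For (2), choose $i$ such that $\bar\varphi^i$ is not bijective. Then $\size C=\kappa_i+\lambda_{i+1}$, and Proposition \ref{estimate}(2) applies.

For (1), Lemma \ref{formulas} gives $\kappa_1+\lambda_1=2\rank M(C)>0$. Hence $\bar\varphi^1$ is not bijective, and Proposition \ref{estimate}(2) gives the bound on the rank. The same bound holds for $C[1]$, which is a cone of the same kind. The bound on the size now follows from \eqref{sumofranks}.
\end{proof}

A Koszul factorization of length $l\geq2$ is itself such a cone, with rank $2^{l-2}$ and size $2^{l-1}$. Taking $f$ to be a nondegenerate complex quadratic form in $2l$ variables shows that each bound in the theorem is attained.

The Koszul hypothesis entered the proof in two ways. It made $X\oplus Y$ self-dual, and it produced a large subquotient at one summand. Separating these gives the following variant.

\begin{theorem}\label{selfdual}
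Suppose that $S$ is complete. Let $X$ and $Y$ be reduced self-dual factorizations of $f$. Let $K$ be a Koszul factorization which has no nonzero direct summand in common with $Y\oplus Y[1]$. Then the cone of every morphism $K\oplus X\to Y$ has size at least $2^{\lfloor c/2\rfloor-1}$.
\end{theorem}
\begin{proof}
Put $Z=K\oplus X\oplus Y$ and $\cA=\cA(Z)$. As in the proof of Proposition \ref{estimate}, Proposition \ref{duality}(1) applies to $\Phi=\Phi'=\bar Z$. The source is now $K\oplus X$, and $\nu$ is twice the size of the cone. Let $e\in\cA(K)$ be one of the idempotents of Lemma \ref{spinors}, and let $P$ be a composition factor of $\bar Z$ with $eP\neq0$.

We claim that $\pi_YP=0$. Suppose not, and take a nonzero homogeneous vector $v\in\pi_KP$. By simplicity, $v\in\cA\pi_Y\cA v$. Thus $xv=v$ for some even element $x\in\pi_K\cA\pi_Y\cA\pi_K$. This element is a $k$-linear combination of reductions of composites
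\[
K\to Y\oplus Y[1]\to K.
\]
Since $S$ is complete, matrix factorizations form a Krull--Schmidt category. By the hypothesis on summands, these composites lie in the Jacobson radical of the ring of morphisms $K\to K$. The reductions of the elements of that radical span a nilpotent ideal of $\cA(K)^0$. So $x$ is nilpotent, which contradicts $xv=v$.

It follows that $\delta(P)>0$. The argument for Proposition \ref{estimate}(1), with $w=\delta$, now gives $\nu\geq2^{\lfloor c/2\rfloor}$.
\end{proof}

\begin{remark}\label{iwremark}
The argument also applies when $f=0$. The Koszul complex on a regular sequence of length $l$ is a Koszul factorization with all $b_j=0$. For it, $N$ is the isotropic space spanned by the $\iota_j$, so the number in \eqref{layer} is $\binom l{\lfloor l/2\rfloor}$.

Let $C$ be a noncontractible cone of a map between direct sums of shifted Koszul complexes on regular sequences of length at least $n$. The proof of Proposition \ref{estimate}(1) then gives
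\[
\dim_k\operatorname{H}(\bar C)\geq\binom n{\lfloor n/2\rfloor}.
\]
For even $n$ and residue characteristic zero, the cones of Iyengar and Walker \cite{iw} have total Betti number $\binom{n+2}{n/2+1}$. This is less than four times our lower bound.
\end{remark}

We end with a translation into modules. Let $\mathfrak a=(a_1,\dots,a_l)$ be generated by a regular sequence, and suppose that $f=\sum a_jb_j$ with $b_j\in S$. Under the equivalence between the singularity category and the homotopy category of matrix factorizations, $S/\mathfrak a$ corresponds to $\bigl(\ex S^l,\sum(a_j\iota_j+b_j\xi_j)\bigr)$; see \cite{eisenbud}, \cite{bgs}, \cite{dyckerhoff}. This factorization is contractible if some $b_j$ is a unit, and is Koszul otherwise. Short exact sequences give exact triangles, and the Betti numbers of an $R$-module are eventually equal to the size of its factorization. Theorem \ref{main} therefore has the following consequence.

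\begin{corollary}
Consider a short exact sequence of finitely generated $R$-modules. Suppose that two of its terms are direct sums of modules $S/\mathfrak a$, where each ideal $\mathfrak a$ contains $f$ and is generated by a regular sequence in $S$. Then either the third term has finite projective dimension over $R$, or its Betti numbers are eventually at least $2^{\lfloor c/2\rfloor-1}$. If the heights of the ideals all have the same parity, this bound improves to $2^{\lceil c/2\rceil-1}$.
\end{corollary}

\end{document}
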